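\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof:\/}]\ignorespaces}{\hfill$\blacksquare$\endtrivlist}
\newcommand{\B}{\square}
\newcommand{\D}{\Diamond}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
\textbf{UNI-MODAL G\"ODEL LOGICS OF HORN CLASSES OF FRAMES}
\medskip

(Claude. Autonomous unpublished manuscript)
\end{center}

\section{Introduction}

When propositions and accessibility take values in the G\"odel algebra $[0,1]$, necessity and possibility are not interdefinable, and each has a logic of its own. Caicedo and Rodr\'{\i}guez \cite{CR} gave strongly complete calculi for the $\B$-fragment and the $\D$-fragment over all frames, and over the frames that are reflexive, transitive, or both. They left open the symmetric frames and the similarity frames, which give the analogues of $S5$.

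We extend their completeness theorems to \emph{Horn classes}. These are the classes defined by an arbitrary set of connected conditions
\[
\min(Sx_1y_1,\dots,Sx_ny_n)\le Syz
\]
on the accessibility relation $S$, possibly together with seriality. We also ask whether finitely many axioms suffice, and the answer depends on the operator. All the axiomatizations below are strongly complete.

\begin{itemize}
\item The $\B$-fragment of every serial Horn class has an explicit axiomatization (Theorem \ref{boxthm}). It cannot always be made finite. Seriality and one Scott--Lemmon condition already require infinitely many variables (Theorem \ref{nfa}).
\item The $\D$-fragment of every Horn class has an explicit axiomatization (Theorem \ref{diathm}). For every serial Horn class finitely many axioms suffice, even if the class is defined by infinitely many conditions (Theorem \ref{fa}). Seriality cannot be dropped from this statement.
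\item Both fragments of all fifteen classes of the modal cube have short finite axiomatizations (Theorem \ref{cube}). This solves the problem left in \cite{CR}. The systems $\G S5_\B$ and $\G S5_\D$ considered there are incomplete, and the two stronger symmetry axioms suggested there are the right ones.
\end{itemize}

Later work on frame conditions has mostly used both operators. The bi-modal logic and its $T$, $S4$ and $S5$ extensions are axiomatized in \cite{CR2}, where the uni-modal problem for $S5$ is again recorded as open. The crisp bi-modal logics are axiomatized in \cite{RV}, and the extensions of $K45$ are studied in \cite{RTEG}. Analytic calculi for the minimal uni-modal logics are given in \cite{MO}. Over intuitionistic logic, Ono \cite{Ono} axiomatized the $\D$-free fragment of $S5$. Sato \cite[Section 7.2]{Sato} surveys the intuitionistic uni-modal systems and asks for uni-modal versions of the cube.

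Some of our tools come from earlier work. The passage from order-theoretic to real-valued models in Section \ref{layered} adapts the convex confluent relations and the unwinding used for G\"odel temporal logic in \cite{ADFM}. Horn closures of trees are a standard device in classical modal logic \cite{HS,MiOt}. Our $\B$-axioms elaborate on Fischer Servi's scheme $(\D\varphi\to\B\psi)\to\B(\varphi\to\psi)$ \cite{FS}.

\section{G\"odel-Kripke models and Horn classes}

Formulas are built from a countably infinite set of variables with $\wedge,\to,\bot$ and \emph{one} of the operators $\B,\D$. The connectives $\top,\neg,\vee$ are defined as usual in G\"odel logic. On $[0,1]$ put $a\cdot b=\min(a,b)$, and let $a\Rightarrow b$ be $1$ if $a\le b$ and $b$ otherwise.

A \emph{frame} is a pair $\langle W,S\rangle$ with $W\neq\emptyset$ and $S:W^2\to[0,1]$. A \emph{model} adds values $e(w,p)\in[0,1]$. These are extended to formulas by reading $\wedge,\to,\bot$ as $\cdot,\Rightarrow,0$ and putting
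\[
e(w,\B\varphi)=\inf_{w'}\,(Sww'\Rightarrow e(w',\varphi)),\qquad
e(w,\D\varphi)=\sup_{w'}\,(Sww'\cdot e(w',\varphi)).
\]
For a class $\C$ of frames, $\Phi\models_\C\varphi$ means that, in models over $\C$, $\varphi$ has value $1$ at every world where all members of $\Phi$ do.

The calculi of \cite{CR} add the following to G\"odel-Dummett logic:
\[
\begin{array}{ll}
\G_\B: & \B(\varphi\to\psi)\to(\B\varphi\to\B\psi),\qquad
\mathbf Z_\B:\ \neg\neg\B\varphi\to\B\neg\neg\varphi,\\
& \text{from }\varphi\text{ infer }\B\varphi;\\[3pt]
\G_\D: & \D(\varphi\vee\psi)\to\D\varphi\vee\D\psi,\qquad \neg\D\bot,\qquad
\mathbf Z_\D:\ \D\neg\neg\varphi\to\neg\neg\D\varphi,\\
& \text{from }\varphi\to\psi\text{ infer }\D\varphi\to\D\psi.
\end{array}
\]
A \emph{system} $\Lambda$ is one of these calculi together with all substitution instances of some further axioms. The modal rules apply to theorems only, so the deduction theorem holds. We say that $\Lambda$ \emph{axiomatizes} the corresponding fragment of $\C$ if $\Phi\vdash_\Lambda\varphi$ is equivalent to $\Phi\models_\C\varphi$ for all $\Phi,\varphi$.

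If the further axioms are valid in $\C$, then $\Phi\vdash_\Lambda\varphi$ gives $\inf e(w,\Phi)\le e(w,\varphi)$ in all models over $\C$. So, as in \cite{CR}, our theorems also apply to consequence defined by this inequality.

\begin{definition}
A \emph{Horn condition} is a universally quantified inequality $Sx_1y_1\cdot\ldots\cdot Sx_ny_n\le Syz$, with $n\ge0$, such that the edges $x_ky_k$ form a connected undirected graph on all its variables. A \emph{Horn class} consists of all frames satisfying a set of Horn conditions, or of all such frames that also satisfy $\sup_ySxy=1$ for every $x$. In the second case it is a \emph{serial Horn class}.
\end{definition}

We identify crisp, that is $\{0,1\}$-valued, frames with relations. A frame satisfies a Horn condition exactly when all its \emph{cuts} $\{(x,y):Sxy>\varepsilon\}$, $0\le\varepsilon<1$, do. Cuts of serial frames are serial.

The \emph{triple} $(c,i,j)\in\mathbb N^3$ denotes the Horn condition which, for a relation $R$, reads
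\[
rR^cx,\quad xR^iy,\quad xR^jz\quad\Longrightarrow\quad yRz .
\]
The triples $(0,i,j)$ are the Horn conditions of the Scott--Lemmon family. Let $D(\C)$ be the set of triples that hold throughout $\C$.

Trees are rooted, with edges directed from parent to child. Given a Horn class $\C$ and a directed graph $T$, let $T^*$ be the least relation on $T$ that contains the edges and satisfies the Horn conditions of $\C$. By connectedness, the closure of a disjoint union is the union of the closures.

\begin{lemma}\label{triples}
Let $\C$ be a serial Horn class, $T$ a tree, and $(y,z)\in T^*$. Suppose the last common ancestor of $y$ and $z$ has depth $c$ and lies at distances $i$ and $j$ from them. Then $(c,i,j)\in D(\C)$.
\end{lemma}

\begin{proof}
It suffices to consider a crisp frame $\langle W,R\rangle$ in $\C$. An instance of the premises of $(c,i,j)$ is a homomorphism into it from the subtree spanned by the root, $y$ and $z$. By seriality it extends to $T$. The inverse image of $R$ contains the edges and satisfies the Horn conditions, so it contains $(y,z)$.
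\end{proof}

Fix a system $\Lambda$, and let $X$ be the set of its prime consistent theories. Write $x\oplus\Delta$ for the theory generated by $x\cup\Delta$. We use the following standard facts.

By prelinearity, the consistent theories extending $x\in X$ are prime and form a chain, which is closed under non-empty unions. We have $\varphi\to\psi\in x$ if and only if each of them that contains $\varphi$ contains $\psi$. The set $X$ is compact in the product topology on sets of formulas. Define
\[
\begin{array}{lll}
xQy &\text{iff}\quad \B^{-1}x:=\{\theta:\B\theta\in x\}\subseteq y &\text{(language with }\B),\\
xQy &\text{iff}\quad \D y:=\{\D\theta:\theta\in y\}\subseteq x &\text{(language with }\D).
\end{array}
\]
If $\B\theta\notin x$, some $y\in X$ has $xQy$ and $\theta\notin y$. If $\D\theta\in x$, some $y\in X$ has $xQy$ and $\theta\in y$.

\section{On layered models and real-valued models}\label{layered}

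Fix a Horn class $\C$ and one of the two languages.

\begin{definition}
A \emph{layered model for} $\C$ consists of a poset $Y$ in which the points above any given point form a chain, a relation $R$ on $Y$, and a set of formulas $\lambda\pi$, the \emph{label}, for each $\pi\in Y$. The following are required.
\end{definition}

\begin{itemize}
\item[(L1)] $\lambda$ is monotone, $\bot\notin\lambda\pi$, and $\varphi\wedge\psi\in\lambda\pi$ iff $\varphi,\psi\in\lambda\pi$. Also $\varphi\to\psi\in\lambda\pi$ iff $\varphi\in\lambda\pi'$ implies $\psi\in\lambda\pi'$ for all $\pi'\ge\pi$.
\item[(L2)] \emph{Confluence}: if $\pi R\rho$, then each $\pi'\ge\pi$ has $\pi'R\rho'$ for some $\rho'\ge\rho$, and each $\rho'\ge\rho$ has $\pi'R\rho'$ for some $\pi'\ge\pi$. \emph{Convexity}: if $\pi_1\le\pi_2$, $\rho_1\le\rho_2$, $\pi_1R\rho_2$ and $\pi_2R\rho_1$, then $\pi_1R\rho_1$.
\item[(L3)] If $\B\theta\notin\lambda\pi$, there are $\pi'\ge\pi$ and $\rho$ with $\pi'R\rho$ and $\theta\notin\lambda\rho$. If $\D\theta\in\lambda\pi$, there is $\rho$ with $\pi R\rho$ and $\theta\in\lambda\rho$.
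\item[(L4)] If $f$ is a homomorphism from a tree $T$ to $\langle Y,R\rangle$ and $(s,t)\in T^*$, then $\lambda f(s)\,Q\,\lambda f(t)$.
\item[(L5)] If $\C$ is a serial Horn class, then $R$ is serial.
\end{itemize}

\begin{proposition}\label{real}
For each point $\pi_0$ of a layered model for $\C$ there are a model over a frame in $\C$ and a world $w$ with $\lambda\pi_0=\{\varphi:e(w,\varphi)=1\}$.
\end{proposition}

\begin{proof}
A \emph{stage} consists of:
\begin{itemize}
\item a finite tree $T$ and a finite set $L\subseteq\mathbb Q\cap(0,1]$ of levels;
\item a map $b:T\to L$, equal to $1$ at the root and non-increasing along edges;
\item points $F(t,\ell)\in Y$ for $t\in T$ and $\ell\in L$ with $\ell\le b(t)$.
\end{itemize}
We require that $F(t,\ell)\ge F(t,\ell')$ for $\ell\le\ell'$, and that $F(-,\ell)$ be a homomorphism from the tree $T_\ell=\{t:b(t)\ge\ell\}$ to $\langle Y,R\rangle$. Start with one node, the level $1$, and the point $\pi_0$. A stage can be extended in three ways.

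(a) Any rational $q\in(0,1]$ can be added to $L$, by copying $F(-,\ell)$ from the least level $\ell\ge q$.

(b) Given $\pi\ge F(t,\ell)$, we can add a level $q<\ell$ with $F(t,q)=\pi$. Let $\ell_1$ be the least level with $F(t,\ell_1)\le\pi$, and let $\ell_2$ be the next lower level. Then $\pi<F(t,\ell_2)$. Choose $q\in(\ell_2,\ell_1)$. Moving away from $t$ in $T_{\ell_1}$, define $F(s,q)$ between $F(s,\ell_1)$ and $F(s,\ell_2)$ as follows. Confluence gives a point $\ge F(s,\ell_1)$ suitably related to the value at the neighbour already treated. If it exceeds $F(s,\ell_2)$, convexity lets us use $F(s,\ell_2)$ instead. If there is no level $\ell_2$, take any $q<\ell_1$ and omit the upper bounds.

(c) Given $F(t,\ell)R\rho$, we can add a child $s$ of $t$ with $b(s)=\ell$ and $F(s,\ell)=\rho$. Confluence supplies the values at the lower levels.

Dovetailing countably many such steps gives a limit with the following properties. First, $L=\mathbb Q\cap(0,1]$. Second, each $F(t,\ell)$ equals $F(t,q)$ for some $q<\ell$. Third, for each implication or modal formula, the witnesses that (L1) or (L3) asks for at $F(t,\ell)$ can be found at $t$ and its children, at some level $\le\ell$ (at level $\ell$ for $\D$). Finally, in the serial case each $t$ has a child $s$ with $b(s)=b(t)$.

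For $q\in L$, let $U_q$ be the graph on $T$ that keeps the edge from $t$ to its child $s$ when $b(s)\ge q$ or $b(s)=b(t)$. These graphs decrease with $q$, and the component of the root is $T_q$. Define a model on $T$ by
\[
Sts=\sup\{q:(t,s)\in U_q^*\},\qquad e(t,p)=\sup\{\ell\le b(t):p\in\lambda F(t,\ell)\}.
\]
The frame satisfies the Horn conditions because each $U_q^*$ does, and it is serial when required. If $s$ is a child of $t$, then $Sts\ge b(s)$. By connectedness and (L4),
\begin{equation}\label{edge}
q\le b(t),\ q<Sts\quad\Longrightarrow\quad q\le b(s)\ \text{ and }\ \lambda F(t,q)\,Q\,\lambda F(s,q).
\end{equation}

\noindent\textbf{Claim.} \emph{For levels $\ell\le b(t)$, $e(t,\varphi)\ge\ell$ if and only if $\varphi\in\lambda F(t,\ell)$.}\medskip

We use induction on $\varphi$. For variables, use the repetition of $F(t,\ell)$ at a lower level. The cases $\bot$ and $\wedge$ are clear. For implication, $e(t,\varphi\to\psi)\ge\ell$ means that $e(t,\varphi)\ge q$ implies $e(t,\psi)\ge q$ for all levels $q\le\ell$. Now apply (L1) and the choice of witnesses.

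If $\B\varphi\in\lambda F(t,\ell)$, then (\ref{edge}) gives $e(s,\varphi)\ge\ell\cdot Sts$ for all $s$, so $e(t,\B\varphi)\ge\ell$. Otherwise there are a child $s$ and a level $q\le\ell$ with $e(s,\varphi)<q\le Sts$, so $e(t,\B\varphi)<\ell$.

If $\D\varphi\in\lambda F(t,\ell)$, a witness gives $e(t,\D\varphi)\ge\ell$. Otherwise take $q<\ell$ with $F(t,q)=F(t,\ell)$. By (\ref{edge}), no $s$ has $Sts\cdot e(s,\varphi)>q$, so $e(t,\D\varphi)\le q$.

The Claim at the root and the level $1$ proves the proposition.
\end{proof}

Consequently, \emph{a system whose axioms are valid in $\C$ axiomatizes its fragment of $\C$ as soon as each of its prime theories is a label in a layered model for $\C$.}

Most of our layered models are built from chains labelled in $X$, which we call \emph{threads}. The \emph{root threads} are the chains $\{x'\in X:x'\supseteq x\}$, $x\in X$, labelled by the identity. A \emph{child} of a thread $C$ is a set of pairs $(\pi,y)\in C\times X$ with $\lambda\pi\,Q\,y$, such that:
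\begin{itemize}
\item it is a chain in the product order, with a least element $(\sigma,y_0)$, its \emph{base};
\item every $\pi\ge\sigma$ and every prime $y\supseteq y_0$ occurs in some pair.
\end{itemize}
It is a thread with labels $\lambda(\pi,y)=y$. In any thread, the labels of the points $\ge\pi$ are exactly the prime extensions of $\lambda\pi$.

A \emph{forest} is the disjoint union of all root threads, some of their children, some children of these, and so on, with $\pi R(\pi,y)$. It satisfies (L1) and confluence. Convexity holds because $\rho_1\le\rho_2$ forces $\pi_2\le\pi_1$ in (L2). Each point is reached by a unique $R$-chain from a root thread. The labels $x_0Qx_1Q\cdots Qx_N$ along this chain form the \emph{path} of the point, and $N$ is its \emph{depth}.

\section{Completeness of the $\B$-fragment}\label{boxsec}

In this section a \emph{constraint of length $n$} is a tuple of formulas $\kappa=(\beta_0,\dots,\beta_n;\gamma)$. It is \emph{valid} in $\C$ if, for all worlds $w_0,\dots,w_n$ of a model over $\C$,
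\[
Sw_0w_1\cdot\ldots\cdot Sw_{n-1}w_n\cdot e(w_n,\gamma)\le\max_k e(w_k,\beta_k).
\]
A sequence $x_0,\dots,x_N$ in $X$ \emph{satisfies} $\kappa$ if $N<n$, or $\gamma\notin x_N$, or $\beta_k\in x_{N-n+k}$ for some $k$. To turn constraints into formulas, put
\begin{align*}
[\varphi_0,\dots,\varphi_n]\psi&:=\varphi_0\to\B(\varphi_1\to\cdots\B(\varphi_n\to\psi)\cdots),\\
\varphi\prec\psi&:=(\varphi\to\psi)\wedge((\psi\to\varphi)\to\varphi).
\end{align*}
Take new variables $u_1,\dots,u_n$. Let $u_0=\bot$ and $\eta_k=\beta_k\vee u_k$. Let $\delta_k=\B u_{k+1}$ for $k<n$, and $\delta_n=\gamma$. The \emph{axioms of} $\kappa$ are
\begin{align*}
A_n(\kappa)&=[\eta_0\to\delta_0,\dots,\eta_{n-1}\to\delta_{n-1},\gamma]\,\eta_n,\\
A_m(\kappa)&=[\varphi_0,\dots,\varphi_n]\,\gamma\qquad(0\le m<n),
\end{align*}
where, in $A_m(\kappa)$,
\[
\varphi_k=\begin{cases}
\eta_k\to\delta_k&\text{if }k<m,\\
\eta_k\prec\delta_k&\text{if }k=m,\\
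(u_k\to\delta_k)\wedge(\beta_k\prec\delta_k)&\text{if }k>m.
\end{cases}
\]

For a serial Horn class $\C$, let $\Sigma(\C)$ be the least set of constraints with these properties.
\begin{itemize}
\item[(S1)] For $(c,i,j)\in D(\C)$ and any $\theta$, it contains the constraint of length $c+i$ with $\beta_c=\B^j\theta$, all other $\beta_k=\bot$, and $\gamma=\B\theta$.
\item[(S2)] With $(\beta_0,\dots,\beta_n;\gamma)$ it contains $(\bot,\beta_0,\dots,\beta_n;\gamma)$.
\item[(S3)] With $(\beta^s_0,\dots,\beta^s_{n+1};\gamma^s)$, $s=1,\dots,r$, where $r\ge0$, it contains
\[
\Big(\bigvee_s\beta^s_0,\dots,\bigvee_s\beta^s_n;\ \bigwedge_{I\subseteq\{1,\dots,r\}}\B\big(\bigwedge_{s\in I}\beta^s_{n+1}\to\bigvee_{s\notin I}\gamma^s\big)\Big).
\]
\end{itemize}
The system $\G_\B(\C)$ is $\G_\B$ together with the axioms of all constraints in $\Sigma(\C)$.

\begin{lemma}\label{boxsound}
The axioms of a constraint valid in a class of frames are valid in that class. If $\C$ is a serial Horn class, all members of $\Sigma(\C)$ are valid in $\C$.
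\end{lemma}

\begin{proof}
If $[\varphi_0,\dots,\varphi_n]\psi$ has value $<1$ at $w_0$, there are $w_1,\dots,w_n$ such that $\varepsilon=e(w_n,\psi)$ is smaller than all $Sw_kw_{k+1}$ and all $e(w_k,\varphi_k)$. Identify each formula of index $k$ with its value at $w_k$, and $\gamma$ with its value at $w_n$. We use three facts about values:
\begin{itemize}
\item $(\varphi\to\chi)>\chi$ implies $\varphi\le\chi$;
\item $(\varphi\prec\chi)>\chi$ implies $\varphi<\chi$;
\item $u_{k+1}\le\varepsilon$ implies $\delta_k\le u_{k+1}$.
\end{itemize}
If $A_n(\kappa)$ fails, descending induction gives $\eta_k\le\varepsilon<\gamma$ for all $k$. If $A_m(\kappa)$ fails with $m<n$, then $\delta_n=\gamma=\varepsilon$. Descending induction gives $u_k\le\delta_k\le\varepsilon$ and $\beta_k<\delta_k$ for $k>m$, then $\eta_m<\delta_m\le\varepsilon$, and then $\eta_k\le\delta_k<\varepsilon$ for $k<m$. In both cases every $\beta_k$ is smaller than $\gamma$ and all the $Sw_lw_{l+1}$. So $\kappa$ is not valid.

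For (S1), a sequence of $j$ steps from $w_c$ to $z$, with least accessibility degree $d$, gives $Sw_0w_1\cdot\ldots\cdot Sw_{n-1}w_n\cdot d\le Sw_nz$. Multiply by $e(w_n,\B\theta)$, residuate by $d$, and take the infimum over these sequences. Clause (S2) clearly preserves validity.

Suppose the conclusion of (S3) fails at $w_0,\dots,w_n$, and let $\varepsilon<1$ be the right-hand side of the failing inequality. Choose $w$ with $Sw_nw>\varepsilon$, and let $I=\{s:e(w,\beta^s_{n+1})>\varepsilon\}$. Then $e(w,\gamma^s)>\varepsilon$ for some $s\notin I$. So the $s$-th premise fails at $w_0,\dots,w_n,w$.
\end{proof}

For the next three lemmas, let $\Sigma$ be any set of constraints and $\Lambda$ any system containing their axioms. Call $(x,y)$ \emph{tight} if $x$ is maximal in $X$ with $xQy$. A sequence is tight if all its consecutive pairs are.

\begin{lemma}\label{boxext}
\emph{(i)} If $xQy$, there is a largest $x'\supseteq x$ with $x'Qy$.

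\emph{(ii)} If $(x,y)$ is tight and $\eta\notin x$, then $\eta\to\B u\in x$ for some formula $u\notin y$.

\emph{(iii)} If $xQy$ and $x\subseteq x'\in X$, then $y\oplus\B^{-1}x'\in X$.
\end{lemma}

\begin{proof}
For (i), take a union. For (ii), the theory $x\oplus\{\eta\}$ is inconsistent or a proper prime extension of $x$. So it contains $\B u$ for some $u\notin y$.

If (iii) fails, there is $\theta$ with $\neg\theta\in y$ and $\B\theta\in x'$. Then $\neg\B\theta\notin x$, so $\neg\neg\B\theta\in x$. Now $\mathbf Z_\B$ gives $\neg\neg\theta\in y$, a contradiction.
\end{proof}

\begin{lemma}\label{pivot}
\emph{(i)} Tight sequences satisfy $\Sigma$.

\emph{(ii)} Let $y_0,\dots,y_N$ be tight, $y_k\subseteq x_k\in X$, and $0\le m\le N$. Suppose that $x_0,\dots,x_m$ is tight and that $x_k=y_k\oplus\B^{-1}x_{k-1}$ for $k>m$. Then $x_0,\dots,x_N$ satisfies $\Sigma$.
\end{lemma}

\begin{proof}
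Both hypotheses pass to final segments, so consider $\kappa\in\Sigma$ of length $n=N$. Suppose $\gamma\in x_n$ and $\beta_k\notin x_k$ for all $k$.

(i) Let $x_0,\dots,x_n$ be tight. Starting from $\eta_0\notin x_0$, use Lemma \ref{boxext}(ii) to choose formulas $u_{k+1}\notin x_{k+1}$ with $\eta_k\to\delta_k\in x_k$. Each time, primeness gives $\eta_{k+1}\notin x_{k+1}$. The corresponding instance of $A_n(\kappa)$ yields $\eta_n\in x_n$, a contradiction.

(ii) By (i), we have $m<n$ and $\gamma\notin y_n$. Choose $u_1,\dots,u_m$ as in (i). For $k<m$, any prime extension of $y_k$ containing $\eta_k$ properly contains $x_k$, and so contains $\delta_k$. Hence $\eta_k\to\delta_k\in y_k$.

Next let $k$ descend from $n$ to $m+1$, starting from $\delta_n\in x_n$. Since $\delta_k\in y_k\oplus\B^{-1}x_{k-1}$, we can choose $u_k$ with $u_k\to\delta_k\in y_k$ and $\delta_{k-1}=\B u_k\in x_{k-1}$.

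Finally, if $\psi\in x_k$ and $\varphi\notin x_k$, then $\varphi\prec\psi\in y_k$. Indeed, a prime extension of $y_k$ containing $\varphi$ or $\psi\to\varphi$ properly contains $x_k$, and so contains $\psi$.

Thus, for these choices, each antecedent $\varphi_k$ of $A_m(\kappa)$ belongs to $y_k$. Therefore $\gamma\in y_n$, a contradiction.
\end{proof}

\textbf{Canonical forest.} Call a point \emph{final} if it is the last point of its thread with its label. Each of our threads will have a final point for each of its labels, as root threads do.

Let $C$ be such a thread, $\sigma\in C$, and $\lambda\sigma\,Q\,y_0$. For $y\supseteq y_0$, Lemma \ref{boxext}(i) gives a last point $\pi_y\ge\sigma$ with $\lambda\pi_y\,Q\,y$. This point is final, and $(\lambda\pi_y,y)$ is tight. For $\pi\ge\sigma$, put $y_\pi=y_0\oplus\B^{-1}\lambda\pi$, which is prime by Lemma \ref{boxext}(iii). Define
\[
C(\sigma,y_0)=\{(\pi_y,y):y\supseteq y_0\}\cup\{(\pi,y_\pi):\pi\ge\sigma\}.
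\]
Suppose this set contained $(\pi,y)$ and $(\pi',y')$ with $\pi<\pi'$ and $y'\subsetneq y$. Then $\lambda\pi'\,Q\,y$ and $\lambda\pi\,Q\,y'$, so $\pi\ne\pi_y$ and $y\ne y_\pi$, which is impossible. Hence it is a child of $C$ with base $(\sigma,y_0)$. Its final points are the pairs $(\pi_y,y)$. By induction on depth, the path of a final point is tight.

The forest $Y_\Sigma$ is obtained by attaching $C(\sigma,y_0)$ whenever the path of $\sigma$ followed by $y_0$ satisfies $\Sigma$.

\begin{lemma}\label{boxforest}
$Y_\Sigma$ satisfies \emph{(L3)}, and all its paths satisfy $\Sigma$.
\end{lemma}

\begin{proof}
If $\B\theta\notin\lambda\pi$, choose $y$ with $\lambda\pi\,Q\,y$ and $\theta\notin y$. Let $\sigma\ge\pi$ be the last point with $\lambda\sigma\,Q\,y$. Its path followed by $y$ is tight. By Lemma \ref{pivot}(i), the child with base $(\sigma,y)$ is attached. This proves (L3).

Paths of depth $0$ are tight. Let $\rho$ lie in a thread with base $(\sigma,y_0)$, and let $\rho_0$ be the final point with label $y_0$. If $\rho\le\rho_0$, the path of $\rho$ contains that of the base entry by entry and has the same last entry. So it satisfies $\Sigma$.

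If $\rho>\rho_0$, compare the path of $\rho$ with the tight path of $\rho_0$. Let $m$ be the largest depth at which the $R$-chain leading to $\rho$ has a final point. The deeper points of this chain have the form $(\pi,y_\pi)$. At each such depth the entry in the path of $\rho_0$ lies between the label of the base and $y_\pi$. So Lemma \ref{pivot}(ii) applies.
\end{proof}

\begin{theorem}\label{boxthm}
For every serial Horn class $\C$, the system $\G_\B(\C)$ axiomatizes the $\B$-fragment of $\C$.
\end{theorem}

\begin{proof}
Soundness is Lemma \ref{boxsound}. It remains to check (L4) and (L5) for $Y_\Sigma$, where $\Sigma=\Sigma(\C)$.

In (L4), let $v$ be the last common ancestor of $s,t$, and let $(c,i,j)\in D(\C)$ be the triple of Lemma \ref{triples}. If $\B\theta\in\lambda f(s)$, then (S1) gives $\B^j\theta\in\lambda f(v)$, and so $\theta\in\lambda f(t)$.

For (L5), we must extend a path $x_0,\dots,x_N$ by some $y$ with $x_NQy$ so that $\Sigma$ remains satisfied. By (S2), it suffices to treat the constraints of length $N+1$ with $\beta_k\notin x_k$ for all $k\le N$. By compactness of $X$, it suffices to treat finitely many of them. Apply (S3) to these. The path satisfies the resulting constraint, so for some $I$
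\[
\B\big(\bigwedge_{s\in I}\beta^s_{N+1}\to\bigvee_{s\notin I}\gamma^s\big)\notin x_N.
\]
Hence some $y$ with $x_NQy$ contains $\beta^s_{N+1}$ for $s\in I$ and omits $\gamma^s$ for $s\notin I$. This $y$ is as required.
\end{proof}

\section{$\G_\B(\C)$ need not be finitely axiomatizable}

In this section $\C$ is the class of serial frames satisfying the triple $(0,2,4)$. The classical logic of its crisp frames is $KD+\D\D\B p\to\B^4p$.

\begin{theorem}\label{nfa}
The $\B$-fragment of $\C$ is not axiomatized by any set of axioms in a bounded number of variables.
\end{theorem}

\begin{proof}
For $r\ge1$ let
\[
\varphi_r=\Big(\bigvee_{s=1}^r\B^4p_s\to\B q\Big)\to\B\Big(\B\bigvee_{s=1}^r\B p_s\to q\Big).
\]
By (S1), the constraints $(\B^4p_s,\bot,\bot;\B p_s)$ are valid in $\C$. By (S3), so is $(\bigvee_s\B^4p_s,\bot;\B\bigvee_s\B p_s)$. Its axiom $A_1$ is equivalent to $\varphi_r$. So $\varphi_r$ is valid in $\C$.

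Let $Y$ have the points $o,o',a,a',b_1,b_2,b_3,\omega$, and $c_s,z_s$ for $1\le s\le r$. The strict inequalities are
\[
o<o',\qquad a<a',\qquad b_1,b_2,b_3,z_1,\dots,z_r<\omega .
\]
The $R$-successors of the points are as follows:
\[
\begin{array}{ll@{\qquad}ll}
o: & a,\ b_1 & b_1: & b_2\\
o': & a',\ \omega & b_2: & b_3,\ z_1,\dots,z_r\\
a: & \text{none} & b_3: & z_1,\dots,z_r\\
a': & c_1,\dots,c_r & z_s: & \omega\\
c_s: & \omega\text{ and all }z_t\text{ with }t\ne s & \omega: & \omega
\end{array}
\]
Say that $\pi$ \emph{sees} $\rho$ if $\pi\le\pi'R\rho$ for some $\pi'$. Interpret the variables by up-sets and the connectives by intuitionistic forcing. Let $\pi$ force $\B\theta$ if all points it sees force $\theta$. The formulas forced everywhere under all valuations form a set $\Theta$ closed under substitution, modus ponens and necessitation.

Make $p_s$ false only at $z_s$, and $q$ false only at $a$. Then $o$ forces no $\B^4p_s$ and $o'$ forces $\B q$, so $o$ forces the antecedent of $\varphi_r$. Each $c_s$ forces $\B p_s$, so $a$ forces $\B\bigvee_s\B p_s$ but not $q$. Hence $\varphi_r\notin\Theta$.\medskip

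\noindent\textbf{Claim.} \emph{If $r>2^m$, then $\Theta$ contains every formula in at most $m$ variables that is valid in $\C$.}\medskip

Fix a valuation of these variables, and make the others false everywhere. There are $s\ne t$ such that $z_s$ and $z_t$ force the same variables, and therefore the same formulas. Put
\[
R'=R\cup\{(a,c_s),(c_s,z_s)\}.
\]
The only change in seeing is that $c_s$, which already saw $z_t$, now sees $z_s$. So forcing is unchanged. Label each point by the formulas it forces. By Proposition \ref{real}, it suffices to show that with $R'$ we have a layered model for $\C$.

Conditions (L1), (L3), (L5) and confluence are immediate from the table. Convexity holds because the non-minimal points $o',a',\omega$ have only maximal successors.

For (L4), let $f:T\to\langle Y,R'\rangle$ be a homomorphism, and write $|u|$ for depth in $T$. Let $E$ consist of the edges of $T$ and the pairs $(u,v)$ with
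\[
|u|\ge2,\ |v|\ge5\qquad\text{or}\qquad |u|=2,\ |v|=4 .
\]
An $E$-step from depth $d$ ends at depth at least $\min(d+1,5)$, and at depth exactly $d+1$ if $d\le1$. Hence $E$ satisfies $(0,2,4)$, and $T^*\subseteq E$. We check that $f(u)$ sees $f(v)$ for the added pairs.

Nodes of depth at least $2$ are sent to points that see $\omega$. Nodes of depth at least $5$ are sent to $\omega$. A node of depth $4$ is sent to $\omega$ or to one of $z_1,\dots,z_r$. In the latter case the root is sent to $o$. Then nodes of depth $2$ are sent to $b_2$ or $c_s$, and both now see all of $z_1,\dots,z_r$. This proves the Claim.

If all the axioms of a sound system, including those of $\G_\B$, have at most $m$ variables, then for $r>2^m$ all its theorems lie in $\Theta$. So it does not prove $\varphi_r$.
\end{proof}

\section{Completeness of the $\D$-fragment}\label{diasec}

For the language with $\D$, a \emph{constraint of length $n$} is a tuple $\kappa=(\alpha_0,\dots,\alpha_n;\gamma)$. It is \emph{valid} in $\C$ if, in all models over $\C$,
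\[
Sw_0w_1\cdot\ldots\cdot Sw_{n-1}w_n\cdot\min_k e(w_k,\alpha_k)\le e(w_n,\gamma).
\]
A sequence $x_0,\dots,x_N$ \emph{satisfies} $\kappa$ if $N<n$, or $\gamma\in x_N$, or $\alpha_k\notin x_{N-n+k}$ for some $k$.

For $n>0$, take new variables $q_1,\dots,q_n,u$, and let $q_0=\top$. Put $\alpha'_k=\D q_{k+1}\to(q_k\wedge\alpha_k)$. The \emph{reduct} of $\kappa$ is the following constraint of length $n-1$:
\[
\kappa'=\big(\alpha'_0,\dots,\alpha'_{n-1};\ \D u\to\D(u\wedge((q_n\wedge\alpha_n)\to\gamma))\big).
\]
The \emph{axiom} $B(\kappa)$ is $\alpha_0\to\gamma$ if $n=0$, and $B(\kappa')$ otherwise.

Let $\C$ be a Horn class, $T$ a finite tree, and $(s,t)\in T^*$. For $v\in T$, let $\chi_v$ be the conjunction of the formulas $\D\chi_{v'}$ over the children $v'$ of $v$, with the extra conjunct $p$ if $v=t$. If $v_0,\dots,v_n=s$ is the branch from the root to $s$, put
\[
\kappa(T,s,t)=(\chi_{v_0},\dots,\chi_{v_n};\D p).
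\]
The system $\G_\D(\C)$ is $\G_\D$ together with all the axioms $B(\kappa(T,s,t))$, and with $\D\top$ if $\C$ is a serial Horn class.

\begin{lemma}\label{diasound}
If $\kappa$ is valid in $\C$, then so is $B(\kappa)$. Each $\kappa(T,s,t)$ is valid in $\C$.
\end{lemma}

\begin{proof}
We show that reducts of valid constraints are valid. Given $w_0,\dots,w_{n-1}$, let $d$ be the left-hand side of the inequality for $\kappa'$. For any $w_n$, put
\[
d'=d\cdot Sw_{n-1}w_n\cdot e(w_n,q_n\wedge\alpha_n).
\]
Descending induction gives $d'\le e(w_k,q_k\wedge\alpha_k)$ for all $k$. Hence $d'\le e(w_n,\gamma)$, that is,
\[
d\cdot Sw_{n-1}w_n\le e(w_n,(q_n\wedge\alpha_n)\to\gamma).
\]
Multiply by $Sw_{n-1}w_n\cdot e(w_n,u)$, take the supremum over $w_n$, and residuate.

For the second assertion, suppose all $Sw_kw_{k+1}$ and $e(w_k,\chi_{v_k})$ exceed $\varepsilon\ge0$. Then $v_k\mapsto w_k$ extends to a homomorphism $h$ from $T$ into the cut at $\varepsilon$, with $e(h(t),p)>\varepsilon$. Since $(s,t)\in T^*$, we get $Sw_nh(t)>\varepsilon$. So $e(w_n,\D p)>\varepsilon$.
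\end{proof}

Fix any system $\Lambda$ extending $\G_\D$. Now call $(x,y)$ \emph{tight} if $y$ is maximal in $X$ with $xQy$.

\begin{lemma}\label{diaext}
\emph{(i)} If $xQy$, there is a largest $y'\supseteq y$ with $xQy'$.

\emph{(ii)} If $(x,y)$ is tight and $\psi\notin y$, then $\D(u\wedge\psi)\notin x$ for some formula $u\in y$.

\emph{(iii)} If $xQy$ and $y\subseteq y'\in X$, then $x\oplus\D y'\in X$.
\end{lemma}

\begin{proof}
For (i), take a union. For (ii), $y\oplus\{\psi\}$ contains some $\theta$, possibly $\bot$, with $\D\theta\notin x$. Take $u\in y$ with $u\wedge\psi\vdash\theta$.

If (iii) fails, then $\neg\D\theta\in x$ for some $\theta\in y'$. But $\neg\neg\theta\in y$, so $\mathbf Z_\D$ gives $\neg\neg\D\theta\in x$, a contradiction.
\end{proof}

\textbf{Canonical forest.} This time each thread will have a first point for each of its labels. Let $C$ be such a thread, $\sigma\in C$, and $(\lambda\sigma,y_0)$ tight. For $y\supseteq y_0$, Lemma \ref{diaext}(iii) gives a first point $\pi_y\ge\sigma$ with $\lambda\pi_y\,Q\,y$. For $\pi\ge\sigma$, let $y_\pi$ be the largest extension of $y_0$ with $\lambda\pi\,Q\,y_\pi$. Define
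\[
C(\sigma,y_0)=\{(\pi_y,y):y\supseteq y_0\}\cup\{(\pi,y_\pi):\pi\ge\sigma\}.
\]
If this set contained $(\pi,y)$ and $(\pi',y')$ with $\pi<\pi'$ and $y'\subsetneq y$, then $\lambda\pi\,Q\,y'$ and $\lambda\pi'\,Q\,y$. This would give $\pi'\ne\pi_{y'}$ and $y'\ne y_{\pi'}$, which is impossible. So it is a child of $C$, and $(\pi_y,y)$ is its first point with label $y$.

The forest $Y_\Lambda$ is obtained by attaching all these children. It satisfies (L3) by Lemma \ref{diaext}(i), and it is serial if $\Lambda$ proves $\D\top$.

\begin{lemma}\label{diaforest}
If $\Lambda$ proves $B(\kappa)$, then every path of $Y_\Lambda$ satisfies every substitution instance of $\kappa$.
\end{lemma}

\begin{proof}
We first describe how paths change along a thread.\medskip

\noindent\textbf{Claim.} \emph{Let $\rho_0\le\rho$ have paths $z_0,\dots,z_N$ and $x_0,\dots,x_N$. If $\rho$ is the first point $\ge\rho_0$ with its label, then $x_k=z_k\oplus\D x_{k+1}$ for all $k<N$.}\medskip

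This is trivial if $\rho=\rho_0$ or $N=0$. Otherwise $\rho$ is the first point of its thread with its label, so $\rho=(\pi_y,y)$ with $y=x_N$. Let $\sigma$ be the $R$-predecessor of $\rho_0$. Then $\pi_y$ is also the first point $\ge\sigma$ whose label is $Q$-related to $y$. So its label is $\lambda\sigma\oplus\D y$, and it is the first point $\ge\sigma$ with that label. Induction on $N$ proves the Claim.

We prove the lemma by induction on the length $n$ of $\kappa$. The case $n=0$ is clear. Let $n>0$, and suppose that the path of $\rho=(\pi,y)$ violates an instance $(\alpha_0,\dots,\alpha_n;\gamma)$ of $\kappa$.

If $y=y_\pi$, put $\rho_0=\rho$. Otherwise $\pi=\pi_y$, and we let $\rho_0$ be the base of the thread. In both cases the Claim applies, and the last pair in the path of $\rho_0$ is tight. Renumber the last $n+1$ entries of the two paths as $z_0,\dots,z_n$ and $x_0,\dots,x_n$.

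Start with $q_0=\top$. Given $q_k\in x_k$ with $k<n$, we have $q_k\wedge\alpha_k\in z_k\oplus\D x_{k+1}$. So we can choose a formula $q_{k+1}\in x_{k+1}$ with $\alpha'_k\in z_k$. The formula $\psi=(q_n\wedge\alpha_n)\to\gamma$ is not in $x_n$, and hence not in $z_n$. Lemma \ref{diaext}(ii) gives $u\in z_n$ with $\D(u\wedge\psi)\notin z_{n-1}$, while $\D u\in z_{n-1}$.

Thus the path of the $R$-predecessor of $\rho_0$ violates an instance of $\kappa'$. This contradicts the induction hypothesis.
\end{proof}

\begin{theorem}\label{diathm}
For every Horn class $\C$, the system $\G_\D(\C)$ axiomatizes the $\D$-fragment of $\C$.
\end{theorem}

\begin{proof}
Soundness follows from Lemma \ref{diasound}, and only (L4) remains to be checked for $Y_\Lambda$. Each pair in $T^*$ is derived from finitely many edges, so we may assume that $T$ is finite.

Let $(s,t)\in T^*$ and $\theta\in\lambda f(t)$, and substitute $\theta$ for $p$ in $\kappa(T,s,t)$. Induction from the leaves gives $\chi_v\in\lambda f(v)$ for all $v$. Lemma \ref{diaforest}, applied to the path of $f(s)$, gives $\D\theta\in\lambda f(s)$.
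\end{proof}

\section{$\G_\D(\C)$ is finitely axiomatizable for serial $\C$}

For a set $\Gamma$ of triples, let $\langle\Gamma\rangle$ be its closure under the following rules. From $(c,i,j)$ derive:
\[
\begin{array}{lll}
\text{(P0)}&(c+1,i,j);&\\
\text{(P1)}&(c,i,j+b-a-1),&\text{given also }(c,a,b)\text{ with }b>a+1,\ j>a;\\
\text{(P2)}&(c,i+a-b+1,j),&\text{given also }(c,a,b)\text{ with }1\le b\le a,\ i\ge b-1;\\
\text{(P3)}&(c,i+1,j+1),&\text{given also }(c,n,n+1)\text{ with }1\le n\le j.
\end{array}
\]

\begin{lemma}\label{basis}
For every Horn class $\C$ there is a finite $\Gamma\subseteq D(\C)$ with $D(\C)\subseteq\langle\Gamma\rangle$.
\end{lemma}

\begin{proof}
Write $D=D(\C)$. We need two facts. We prove them in a crisp frame of $\C$, at a point $x$ that ends a path of length $c$. Every point reachable from $x$ also ends such a path.

(F1) \emph{If $(c,i,j)\in D$ and $i,j\ge1$, then $(c,i+j-1,i+j)\in D$.} Let $xR^jvR^{i-1}y$ and $xR^iwR^jz$. Then $wRv$, so $wR^iy$, and hence $yRz$.

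(F2) \emph{If $(c,i,0)\in D$ and $i\ge2$, then $(c,i+1,1)\in D$.} Let $xR^2wR^{i-2}vRy$ and $xRz$. Then $vRx$, so $wR^iz$, and hence $zRw$. Therefore $zR^iy$, which gives $yRz$.

Suppose the lemma fails. For each $k$ choose $\tau_k=(c_k,i_k,j_k)$ in $D$ but outside $\langle D\cap\{0,\dots,k\}^3\rangle$. Then each finite subset of $D$ generates $\tau_k$ for only finitely many $k$, and subsequences inherit this property. Passing to a subsequence, assume that $c_k$ is non-decreasing, that each of $i_k,j_k$ is constant or strictly increasing, and that $j_k-i_k$ is constant or strictly monotone.

Define a finite set $\Gamma_0\subseteq D$ and a number $d\ge1$ as follows.
\begin{itemize}
\item If both $i_k$ and $j_k$ increase, use (F1) to put some $(c_k,n,n+1)$ with $n\ge1$ in $\Gamma_0$.
\item If $j_k-i_k$ increases, put some $\tau_k=(c_k,a,b)$ with $b>a+1$ in $\Gamma_0$, and let $d=b-a-1$.
\item If $j_k-i_k$ decreases, put some $(c_k,a,b)\in D$ with $1\le b\le a$ in $\Gamma_0$, and let $d=a-b+1$. For large $k$ we can take $\tau_k$ itself, unless $j_k=0$, in which case we use (F2).
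\item If $j_k-i_k$ is constant, let $d=1$.
\end{itemize}
Pass to a further subsequence $\tau_1,\tau_2,\dots$ in which all $j_k-i_k$ are congruent modulo $d$. Start it so late that $c_1$ is at least every first coordinate in $\Gamma_0$, and that each increasing one of $i_k,j_k$ exceeds all numbers in $\Gamma_0$.

We derive every $\tau_k$ from $\Gamma_0\cup\{\tau_1\}$, which is a contradiction. By (P0), raise all first coordinates to $c_k$. Apply (P3) to $(c_k,i_1,j_1)$ exactly $\min(i_k-i_1,j_k-j_1)$ times. If $j_k-i_k$ is constant, the result is $\tau_k$. If it increases, the result falls short of $\tau_k$ only in the third coordinate, by a multiple of $d$, and we use (P1). If it decreases, the same holds for the second coordinate, and we use (P2).
\end{proof}

For a triple $\tau=(c,i,j)$, let $\kappa(\tau)$ be the constraint of length $c+i$ with $\alpha_c=\D^jp$, all other $\alpha_k=\top$, and $\gamma=\D p$. Passing to cuts as in Lemma \ref{diasound}, we see that it is valid in $\C$ when $\tau\in D(\C)$.

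\begin{theorem}\label{fa}
The $\D$-fragment of every serial Horn class $\C$ is finitely axiomatizable. With $\Gamma$ as in Lemma \ref{basis}, it is axiomatized by
\[
\Lambda=\G_\D+\D\top+\{B(\kappa(\tau)):\tau\in\Gamma\}.
\]
\end{theorem}

\begin{proof}
The system is sound and $Y_\Lambda$ is serial. Let $H$ be the set of triples $(c,i,j)$ such that, whenever $\pi$ has depth at least $c$ and $\pi R^i\rho$,
\[
\D^j\theta\in\lambda\pi\ \Longrightarrow\ \D\theta\in\lambda\rho\qquad\text{for all }\theta .
\]
Lemma \ref{diaforest} gives $\Gamma\subseteq H$. We show that $H$ is closed under the four rules. This is clear for (P0). Below, $\pi$ has depth at least $c$.

(P1) By seriality there is a point $a$ steps after $\pi$. Applying $(c,a,b)$ to it shows that $\D^b\psi\in\lambda\pi$ implies $\D^{a+1}\psi\in\lambda\pi$. So $\D^{j+b-a-1}\theta\in\lambda\pi$ implies $\D^j\theta\in\lambda\pi$, and $(c,i,j)$ applies.

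(P2) Split a chain of length $i+a-b+1$ from $\pi$ to $\rho$ as $\pi R^{i-b+1}\pi'R^{b-1}\pi''R^{a-b+1}\rho$. If $\D^j\theta\in\lambda\pi$, then $\D\theta\in\lambda\pi''$ by $(c,i,j)$. So $\D^b\theta\in\lambda\pi'$, and $\D\theta\in\lambda\rho$ by $(c,a,b)$.

(P3) Let $\pi R\pi'R^i\rho$. Applying $(c,n,n+1)$ to a point $n-1$ steps after $\pi'$ shows that $\D^{n+1}\psi\in\lambda\pi$ implies $\D^n\psi\in\lambda\pi'$. So $\D^{j+1}\theta\in\lambda\pi$ implies $\D^j\theta\in\lambda\pi'$, and $(c,i,j)$ applies at $\pi'$.

Hence $D(\C)\subseteq H$. In (L4), let $v$ and $(c,i,j)$ be the common ancestor and the triple of Lemma \ref{triples}. If $\theta\in\lambda f(t)$, then $\D^j\theta\in\lambda f(v)$, and so $\D\theta\in\lambda f(s)$.
\end{proof}

Seriality is needed in this theorem.

\begin{proposition}
There are $2^{\aleph_0}$ Horn classes with distinct sets of valid $\D$-formulas. So some of these sets are not even recursively enumerable.
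\end{proposition}

\begin{proof}
For $k\ge1$, let $h_k$ be the Horn condition
\[
rR^kx,\quad rR^{k+3}w,\quad xRy,\quad xR^2z\quad\Longrightarrow\quad yRz .
\]
Using the cut at $0$, we see that every frame satisfying $h_k$ validates
\[
\psi_k=\neg\big(\D^{k+3}\top\wedge\D^k(\D\D p\wedge\D\neg\D p)\big).
\]
Let $T_l$ be the tree formed by the premises of $h_l$. It refutes $\psi_l$ when $p$ holds only at $z$.

For $k\ne l$, the tree $T_l$ satisfies $h_k$. Indeed, a violation must send $x$ to the only branching node other than the root. Then $k<l$, and the ancestor at distance $k$ starts no path of length $k+3$. So the class defined by $\{h_k:k\in I\}$ validates $\psi_l$ exactly when $l\in I$.
\end{proof}

\section{The modal cube}

Combining seriality, reflexivity, transitivity, symmetry and the Euclidean condition $Sxy\cdot Sxz\le Syz$ gives fifteen classes, as in the classical case. A Euclidean frame that is reflexive or symmetric is symmetric and transitive, and such frames are Euclidean. So each class has a definition in which the Euclidean condition is not combined with reflexivity or symmetry. In the following table, $j$ takes both values $1$ and $3$.

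\[
\begin{array}{l|l}
\text{condition}&\B\text{-axioms}\\ \hline
\text{serial}&\neg\B\bot;\ \text{ with symmetry, also }\B\B p\to p\\
\text{reflexive}&\B p\to p\\
\text{transitive}&\B p\to\B\B p\\
\text{symmetric}&(p\to\B q)\to\B(\B p\to q)\\
\text{Euclidean}&(\B^jp\to\B q)\to\B(\B p\to q)\\
&(\B^jp\prec\B q)\to\B(((q\to\B p)\wedge\neg\neg\B p)\to\B p)\\[6pt]
\text{condition}&\D\text{-axioms}\\ \hline
\text{serial}&\D\top\\
\text{reflexive}&p\to\D p\\
\text{transitive}&\D\D p\to\D p\\
\text{symmetric}&\D(\D p\to q)\to(p\to\D q)\\
\text{Euclidean}&((\D q\to\D^jp)\wedge\D u)\to\D(u\wedge(q\to\D p))
\end{array}
\]
The two symmetry axioms are the ones suggested in \cite{CR}.

\begin{theorem}\label{cube}
Let $\C$ be one of the fifteen classes, defined as above. Adding the axioms of its conditions to $\G_\B$, respectively $\G_\D$, axiomatizes its $\B$-fragment, respectively its $\D$-fragment.
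\end{theorem}

\begin{proof}
\emph{Soundness.} Euclidean frames satisfy $(0,1,1)$ and $(0,1,3)$. Their axioms are, up to equivalence, those of the constraints $(\B^jp,\bot;\B p)$ and $(\D^jp,\top;\D p)$. The $\B$-axiom for symmetry is $A_1(p,\bot;\B p)$. The $\D$-axiom for symmetry holds because $Sww'\cdot e(w,p)\le e(w',\D p)$. In a symmetric frame $e(w,\B\B p)\le Sww'\Rightarrow e(w,p)$ for all $w'$, so seriality gives $\B\B p\to p$. The remaining axioms are immediate.

For completeness, note that the axioms for reflexivity and transitivity give $Q$ these properties.

\emph{Symmetric classes.} Take $Y=X$, ordered by inclusion and labelled by the identity, with $R=Q\cap Q^{-1}$. Tight pairs belong to $R$. For $\B$, suppose $(x,y)$ is tight and $\theta\notin x$. Take $u\notin y$ with $\theta\to\B u\in x$. The axiom gives $\B\theta\to u\in y$, so $\B\theta\notin y$. For $\D$, suppose $(x,y)$ is tight, $\theta\in x$ and $\D\theta\notin y$. Take $u\in y$ with $\D(u\wedge\D\theta)\notin x$. Since $\D\theta\to(u\wedge\D\theta)$ belongs to $y$, this contradicts the axiom.

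Lemmas \ref{boxext}(i) and \ref{diaext}(i) now show that $xQy$ implies $x'Ry$ for some $x'\supseteq x$ in the case of $\B$, and $xRy'$ for some $y'\supseteq y$ in the case of $\D$. This gives (L3) and one half of confluence. The other half follows because $R$ is symmetric. Convexity holds because $Q$ is monotone in one argument and antitone in the other. The relation $R$ itself satisfies the Horn conditions, which gives (L4).

Condition (L5) follows from $\D\top$ in the case of $\D$. For $\B$, we need a prime $y\supseteq\B^{-1}x$ omitting all $\B\psi$ with $\psi\notin x$. If there were none, then $\B\B(\psi_1\vee\dots\vee\psi_r)\in x$ for some $\psi_s\notin x$. This contradicts $\B\B p\to p$.

\emph{The other classes.} For $\D$, use $Y_\Lambda$. For $\B$, use $Y_\Sigma$, where $\Sigma$ consists of all $(\B^j\theta,\bot;\B\theta)$, $j=1,3$, in the Euclidean case, and is empty otherwise. Without the Euclidean condition, $Q$ satisfies the Horn conditions, so (L4) holds, and (L5) is clear.

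Assume the Euclidean condition, and write $Q^j[x]=\{z:xQ^jz\}$. If $x,y$ label the ends of an $R$-edge, Lemmas \ref{boxforest} and \ref{diaforest} give
\[
Q[x]\cup Q^3[x]\subseteq Q[y].
\]
In (L4), let $x$ label the root of $T$ and let $y$ label one of its children. Then $Q[y]$ contains the labels of all children of the root. It is closed under $Q$, because $Q^2[y]\subseteq Q^3[x]$. So it contains the labels of all non-root nodes. The sets $Q[-]$ grow along edges, so the same holds with the label of any non-root node in place of $y$.

Now $T^*$ consists of edges of $T$, pairs of non-root nodes and, in the transitive case, pairs from the root to a non-root node. For the last kind, use transitivity of $Q$. This proves (L4).

It remains to check (L5) for $\B$. Given $x$, we need $y\in Q[x]$ such that $x,y$ satisfies $\Sigma$. By compactness, it suffices to treat finitely many formulas $\B^{j_s}\theta_s\notin x$, with $j_s\in\{1,3\}$, and to find $y\in Q[x]$ omitting every $\B\theta_s$. If there are no such formulas, use $\neg\B\bot$.

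Otherwise choose $y_s\in Q[x]$ omitting $\B^{j_s-1}\theta_s$, and $x_s\supseteq x$ with $(x_s,y_s)$ tight. Say $x_1$ is the least of the $x_s$. Then $x_1Qy_s$, so $\B^{j_s}\theta_s\notin x_1$ for all $s$. By Lemma \ref{pivot}(i), $y_1$ omits every $\B\theta_s$.
\end{proof}

\textbf{Example.} The systems $\G S5_\B$ and $\G S5_\D$ of \cite{CR} consist of the axioms for reflexivity and transitivity together with $p\to\B\neg\B\neg p$ and $p\to\neg\D\neg\D p$, respectively. \emph{Both are incomplete.} In the G\"odel algebra $\{0,\frac12,1\}^2$, let
\[
O=\{(0,0),(\tfrac12,\tfrac12),(1,\tfrac12),(1,1)\}.
\]
Let $\B a$ be the largest element of $O$ below $a$, and $\D a$ the least one above $a$. These are an interior operator preserving meets and a closure operator preserving joins. Every non-zero element of $O$ has negation $0$, so $\mathbf Z_\B$, $\mathbf Z_\D$ and the two axioms just displayed hold. Both symmetry axioms of the table fail for $p=(1,\frac12)$ and $q=(\frac12,\frac12)$, since $p\to q=(\frac12,1)\notin O$.

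\medskip

\textbf{Example.} In \cite{CR}, $\G_\B$ is also complete for crisp frames. \emph{This does not extend to symmetric frames or to $S5$.} The formula $\B(\B p\vee q)\to p\vee\B q$ is valid in crisp symmetric frames. Take two reflexive worlds with $Sww'=Sw'w=\frac12$. Let $p$ have the values $\frac12,1$ and $q$ the values $1,0$ at $w,w'$. Then the formula has value $\frac12$ at $w$.

\section{Comment}

Two questions are not settled here. The first is the $\B$-fragment of the non-serial Horn classes outside the cube. In such a class, membership of a pair in $T^*$ may depend on side branches of $T$, and the constraints of Section \ref{boxsec} do not record them. The second is whether the $\D$-fragment is finitely axiomatizable for every non-serial class defined by finitely many Horn conditions.

\end{document}
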